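\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}\newcommand{\cT}{\mathcal T}
\newcommand{\sd}{\mathsf d}\newcommand{\La}{\Lambda^{O(1)}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Distances in the Aleshin and Bellaterra graphs beyond the spectral bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

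\begin{abstract}
The Aleshin and Bellaterra graphs are two towers of $2$-lifts generated by Mealy automata. The best known bound on their diameter at level $n$ is $2n+2$, and comes from the Ramanujan property. We prove that, for some $\delta>0$, all but $2^{(1-\delta)n}$ of the $2^n$ vertices are within distance $(2-\delta)n$ of \emph{every} vertex. We also lower the bound on the directed Aleshin diameter from $12n$ to $3.42n$, and extend the bound $2n+O(1)$ to lifts of an arbitrary base graph. For the worst pair of vertices, the constant $2$ is not improved.
\end{abstract}

\maketitle

\section{Introduction}

Well-chosen $2$-lifts produce expanders \cite{BL}. Malyshev and Pak \cite{MP} studied two deterministic ways to choose them. Begin with one vertex carrying loops labeled $a,b,c$. At each step, split every vertex $v$ into $v_0,v_1$, and replace each edge $v\to w$ by two edges according to its label:
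\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{Aleshin}}&\multicolumn{2}{c}{\text{Bellaterra}}\\ \hline
a& v_0\xrightarrow{c}w_0& v_1\xrightarrow{c}w_1& v_0\xrightarrow{c}w_1& v_1\xrightarrow{c}w_0\\
b& v_0\xrightarrow{a}w_1& v_1\xrightarrow{b}w_0& v_0\xrightarrow{a}w_0& v_1\xrightarrow{b}w_1\\
c& v_0\xrightarrow{b}w_1& v_1\xrightarrow{a}w_0& v_0\xrightarrow{b}w_0& v_1\xrightarrow{a}w_1
\end{array}
\]
After $n$ steps we obtain the \emph{Aleshin graph} $A_n$ and the \emph{Bellaterra graph} $B_n$, each with $2^n$ vertices. The distance $d(v,w)$ ignores the directions of edges. Our main result is the following.

\begin{thm}\label{main}
There is $\delta>0$ such that for all large $n$, in both $A_n$ and $B_n$, all but at most $2^{(1-\delta)n}$ vertices $v$ satisfy
\[ d(v,w)\le(2-\delta)n\qquad\text{for every vertex }w. \]
In particular, $A_n$ and $B_n$ have radius at most $(2-\delta)n$.
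\end{thm}

Malyshev and Pak proved that both diameters are $O(n^2)$. Kharlampovich and Vdovina \cite{KV1} recently identified $B_n$ with an arithmetic graph over $\Q(\sqrt{17})$ and showed that it is Ramanujan. They deduced in \cite{KV2} that both diameters are at most $2n+2$, by the Chebyshev polynomial argument of \cite{LPS}. The Ramanujan property also shows that \emph{most} pairs are at distance at most $n+O(\log n)$, see \cite{LP,Sar}. It still allows every vertex to have a partner at distance about $2n$, and Theorem~\ref{main} rules this out. We know of no earlier bound with a constant below $2$ for the radius of an arithmetic family of Ramanujan graphs.

We also prove two results on the diameter itself. The first improves the bound $12n$ of \cite{KV2}.

\begin{thm}\label{directed}
Every vertex of $A_n$ can be reached from every other by a directed path of length at most $\big(2/\log_2(3/2)+o(1)\big)n$. For large $n$ this is less than $3.42n$.
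\end{thm}

The second covers other base graphs, which are mentioned but not treated in \cite{MP}.

\begin{thm}\label{base}
Let $G_0$ be a finite directed graph in which each of the labels $a,b,c$ defines a permutation of the vertices. Let $G_n$ be its $n$-th Aleshin or Bellaterra lift. Then the components of the graphs $G_n$ have a uniform spectral gap and diameter at most $2n+O(1)$, with constants depending on $G_0$.
\end{thm}

Counting gives $\diam(B_n)\ge n-2$, and we expect this to be nearly sharp.

\begin{conj}\label{conj}
$\diam(B_n)=(1+o(1))n$.
\end{conj}

We fall short of this. We cannot remove the exceptional vertices from Theorem~\ref{main}, so the constant $2$ in the undirected diameter bound stands.

To prove Theorem~\ref{main}, we suppose that many vertices $x$ have a distant partner $\varphi x$. Each such pair gives a line in $\PGL_2(\Z/2^h)$, where $h\approx n/2$, and these lines must overlap heavily. This forces $\varphi$ to be nearly linear on a large set (Section~\ref{s:far}). Hecke operators at other primes then force the linear map to be nearly rational (Section~\ref{s:amp}). Finally, rational maps are excluded directly (Section~\ref{s:bell}).

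\section{Automata and Schreier graphs}

The \emph{Bellaterra automaton} defines three involutions on binary words by
\begin{align*}
a(0u)&=0\,b(u),& b(0u)&=0\,c(u),& c(0u)&=1\,a(u),\\
a(1u)&=1\,c(u),& b(1u)&=1\,b(u),& c(1u)&=0\,a(u).
\end{align*}
The graph $B_n$ has vertex set $\{0,1\}^n$ and adjacency operator $M=a+b+c$. Let $\sd$ flip every letter. The \emph{Aleshin automaton} has states $\sd a,\sd b,\sd c$, and $A_n$ has edges $u\to\sd s(u)$ for $s\in\{a,b,c\}$; see \cite{MP,KV2}.

Put $I=[-2\sqrt2,2\sqrt2]$. Let $C_k$ be the Chebyshev polynomial of degree $k$, rescaled to $I$. It has the parity of $k$, and
\[ |C_k|\le1\text{ on }I,\qquad C_k(3)\ge2^{k/2-1}. \]
Let $Q_k$ be the polynomial for which $Q_k(M)$ is the sum of the reduced words of length $k\ge1$. Then $Q_k(3)=3\cdot2^{k-1}$ and $|Q_k|=O(k2^{k/2})$ on $I$. Also, $Q_k(\xi+2/\xi)\ge\xi^k$ for $\xi\ge\sqrt2$.

\begin{lemma}\label{dist}
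Consider a connected cubic graph on $N$ vertices with spectrum in $I\cup\{\pm3\}$. Any two vertex sets of sizes $z_1,z_2>0$ are within distance $\log_2(N^2/z_1z_2)+O(1)$.
\end{lemma}
\begin{proof}
Apply the polynomial $C_k(\lambda)(\lambda+3)/6$ in the adjacency operator to the indicator of one set, and sum over the other. The result is at least $2^{k/2-1}z_1z_2/N-\sqrt{z_1z_2}$. When this is positive, the sets are within distance $k+1$.
\end{proof}

\section{Quaternions}

Let $F=\Q(\sqrt{17})$, with ring of integers $\cO_F$ and absolute norm $\mathrm N$. It has narrow class number one. We have $(2)=\p\q$ and $F_\p\cong F_\q\cong\Q_2$. Let $D$ be the totally definite quaternion algebra over $F$ that is split at all finite primes. Let $\cO$ be a maximal order, and identify each $\cO_\fl$ with $M_2(\cO_{F,\fl})$. An element of $\cO$ or $\cO_\fl$ is \emph{primitive} if no prime of $\cO_F$ divides it.

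Let $P=D^\times/F^\times$, let $\hat P$ be its group of finite adelic points, and let $K=\prod K_\fl$ be the image of $\hat\cO^\times$. Write $K(2^i)$ for the principal congruence subgroups of $K_\q=\PGL_2(\Z_2)$. For an open subgroup $\cU=\prod\cU_\fl$ of $K$ with $\cU_\p=K_\p$, put
\[ Y(\cU)=P\backslash\hat P/\cU. \]
Join each class $[g]$ to the three classes $[gp]$ with $p\in K_\p\,\mathrm{diag}(1,2)K_\p/K_\p$. If $p\in\cO_\p$ is primitive and $\det p$ has valuation $k$, then a walk of length $k$ joins $[g]$ to $[gp]$.

\begin{thm}[\cite{KV1}]\label{KV}
\textup{(i)} $\hat P=PK$, and $S=P\cap K$ has order $6$.

\textup{(ii)} Let $\cU$ come from an Eichler order of level $\q^{n+2}$. Then $P$ acts freely on $\hat P/\cU$, and $Y(\cU)\cong B_n$. This graph is connected, and its eigenvalues other than $3$ lie in $I$.

\textup{(iii)} Let $K_n\subset K(2)$ consist of the matrices whose upper right entry is divisible by $2^{n+1}$. There are bijections $\{0,1\}^n\cong K(2)/K_n$, compatible with taking prefixes, under which $a,b,c$ are left multiplications by three elements of $P\cap K(2)$ of reduced norm $\p$.
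\end{thm}

All groups $\cU$ below are contained in one as in (ii). The next theorem combines strong approximation \cite{Voi}, the Jacquet--Langlands correspondence \cite{JL}, and the Ramanujan bound for Hilbert modular forms \cite{Bla}.

\begin{thm}\label{ram}
The components of $Y(\cU)$ are the fibers of the reduced norm map onto
\[ C(\cU)=\hat F^\times\big/F_+^\times\,(\hat F^\times)^2\,F_\p^\times\,\nrd(\cU), \]
where $F_+^\times$ is the group of totally positive elements. On functions that factor through the reduced norm, the adjacency eigenvalues are $\pm3$. On the orthogonal complement they lie in $I$.
\end{thm}

For $\gamma\in P$, let $\fa(\gamma)$ be the ideal generated by the reduced norm of a primitive representative. Call $H=\mathrm N\fa(\gamma)$ the \emph{height} of $\gamma$. After multiplication by a unit of $F$, the representative has Euclidean length $O(H^{1/4})$ in $D\otimes_\Q\mathbb R\cong\mathbb R^8$. For $\fa$ prime to $\q$, put
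\[ T_\fa=\tfrac16\sum_{\fa(\gamma)=\fa}\gamma . \]
These $\gamma$ lie in $K_\q$, so $T_\fa$ acts by left multiplication on functions on $K_\q/\cU_\q$. By Theorem~\ref{KV}(i), these are the usual Hecke operators on $S$-invariant functions, and $T_\p$ is the adjacency operator. They are symmetric and commute, and $T_1$ is their identity. For distinct primes $\fl,\fl'$,
\begin{equation}\label{hecke}
T_\fl T_{\fl'}=T_{\fl\fl'},\qquad T_\fl^2=T_{\fl^2}+(\mathrm N\fl+1)T_1 .
\end{equation}
Each of these $T_\fa$ has $O(\mathrm N\fa)$ terms.

We use two classical estimates, both uniform in the totally imaginary quadratic extension $F'/F$.
\begin{itemize}
\item[(D)] For $0\ne z\in\cO_F$, there are $O_\varepsilon(|\mathrm Nz|^\varepsilon)$ integers of $F'$ with relative norm $z$. This is the divisor bound, since the units of relative norm $1$ are roots of unity.
\item[(S)] An $\cO_F$-order $B\subset F'$ of relative discriminant $\mathfrak D$ has $\#\Pic B\gg_\varepsilon\mathrm N\mathfrak D^{1/2-\varepsilon}$. This follows from the Brauer--Siegel theorem \cite{Lan} and the conductor formula, since the regulator of $F'$ is bounded.
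\end{itemize}

\section{Far pairs}\label{s:far}

In Sections \ref{s:far}--\ref{s:bell} we put
\[ n=2h-2,\qquad q=2^h,\qquad\Lambda=q^\delta. \]
Every exponent $O(1)$ is an absolute constant, independent of $\delta$. We take $\delta$ so small that the finitely many quantities $\La$ below are less than $q^{1/100}$, and then let $n$ be large. Constants and factors $q^{o(1)}$ are absorbed into $\La$.

Write $|\cdot|$ for the absolute value on $F_\q=\Q_2$. Write $\|\cdot\|$ for the maximum norm on $M_2(\Q_2)$ and on its linear maps. The notation $Z\approx Z'$ means $\|Z-Z'\|\le\La/q$.

Let $G=\PGL_2(\Z/q)$, and let $G^+$ be its subgroup of elements with square determinant, which has index $4$. Let $X$ be the conjugacy class of $E_0=\mathrm{diag}(1,0)$ in $M_2(\Z/q)$. Then $\#G=3q^3/4$ and $\#X=3q^2/2$. Lift each $x\in X$ to an idempotent $E_x=g_xE_0g_x^{-1}$ with $g_x\in\GL_2(\Z_2)$. Call a subset of $X$ \emph{large} if it has at least $q^2/\La$ elements.

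Let $J\subset\GL_2(\Z_2)$ be the group of matrices that are diagonal modulo $q$. It is the unit group of an Eichler order of level $\q^{2h}$. Let $\cU_0$ be the image of $J$ at $\q$, and $K_\fl$ at the other primes. By Theorem~\ref{KV},
\[ B_n=Y(\cU_0)=S\backslash X. \]
Let $t$ be the largest even integer not exceeding $(2-\delta)n$. Call $(x,y)\in X^2$ \emph{far} if no walk of even length at most $t$ joins $Sx$ to $Sy$.

Following the idea of Elekes and Sharir \cite{ES} (see also \cite{GK}), we attach to each pair the \emph{line}
\[ \ell(x,y)=\{g\in G:gx=y\}. \]
It is a coset of the stabilizer $G_x$, which is conjugate to the diagonal subgroup. It has $q/2$ elements, and $q/8$ of them lie in $G^+$.

\begin{lemma}\label{hole}
\textup{(i)} The lines of all far pairs together contain at most $9q^2\Lambda^2$ points of $G^+$.

\textup{(ii)} There are a number $\kappa\ge1/(24\Lambda)$ and a real $X\times X$ matrix $U$ of operator norm at most $1$ such that $U(y,x)=-\kappa$ for every far pair. The matrix $U$ commutes with all $T_\fa$, and $T_1U=U$.
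\end{lemma}
\begin{proof}
View $\mu=T_1C_t(T_\p)$ as a function on $G$. Since only even powers of $T_\p$ up to $t$ occur, $\mu$ vanishes on the line of each far pair. Put $R=C_t(\pm3)\ge q^{2-\delta}/16$.

Apply Theorem~\ref{ram} to $S\backslash G$, that is, with $\cU_\q=K(q)$. Convolution by $\mu$ acts as $R$ on the four characters of $G/G^+$, and has norm at most $1$ on their orthogonal complement. So convolution by
\[ u=\mu-\frac{4R}{\#G}\mathbf 1_{G^+} \]
has norm at most $1$, and in particular $\sum_gu(g)^2\le1$. At each point counted in (i) we have $u=-4R/\#G$. So there are at most $(\#G/4R)^2\le9q^2\Lambda^2$ such points.

For (ii), let $U(y,x)=\sum_{g\in\ell(x,y)}u(g)$ and $\kappa=R/\#X$. Then $U$ is the action of $u$ on functions on $X$. It equals the action of $\mu$ minus $\kappa$ times the all-ones matrix, which gives the claims.
\end{proof}

\begin{lemma}\label{basis}
Let $1/q\le\theta\le1$. All but $O(\theta^{1/2}q^8)$ quadruples in $X^4$ satisfy $|\det(E_{x_1},\dots,E_{x_4})|\ge\theta^4$, where matrices are regarded as vectors in $\Q_2^4$.
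\end{lemma}
\begin{proof}
We may assume $\theta=2^{-s}$. We first show that if $\|w\|=1$, then $|\tr(wE_x)|\le\theta$ for at most $O(\theta^{1/2}q^2)$ points $x$. The set $X$ is covered by six conjugates of the set of matrices
\[ (1-\xi\zeta)^{-1}\begin{pmatrix}1&-\zeta\\ \xi&-\xi\zeta\end{pmatrix},\qquad\xi,\zeta\in2\Z/q\Z. \]
On this set $\tr(wE_x)$ is a unit times $p_0(\xi)-\zeta p_1(\xi)$. Here $p_0,p_1$ have degree at most one, and at least one of their coefficients is a unit. For all but a proportion $O(2^{-s/2})$ of the $\xi$, one of $p_0(\xi),p_1(\xi)$ has valuation less than $\lceil s/2\rceil$. For such $\xi$, a proportion $O(2^{-s/2})$ of the $\zeta$ satisfy $p_0\equiv\zeta p_1\pmod{2^s}$. This proves the claim.

It follows that only $O(\theta^{1/2}q^2)$ of the $E_x$ lie within $\theta$ of a given proper subspace. The absolute value of the determinant is the product of the distances from each vector to the span of the previous ones. The lemma follows.
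\end{proof}

In particular, each large set contains four points with $|\det|\ge1/\La$. Hence:
\begin{equation}\label{span}
\text{if $\Psi$ is linear and $\Psi(E_x)\approx0$ on a large set of $x$, then $\Psi\approx0$.}
\end{equation}

\begin{lemma}\label{linear}
Let $A'\subset X$ be large, and let $(x,\varphi x)$ be far for each $x\in A'$. Then there are a large set $A\subset A'$ and a linear map $\Theta$ of $M_2(\Q_2)$ such that $\|\Theta^{\pm1}\|\le\La$ and $E_{\varphi x}\approx\Theta(E_x)$ for all $x\in A$.
\end{lemma}
\begin{proof}
Write $\ell_x=\ell(x,\varphi x)$. By Lemma~\ref{hole}(i) and Cauchy--Schwarz,
\[ \sum_{x,x'\in A'}\#(\ell_x\cap\ell_{x'})\ge\frac{(\#A'\cdot q/8)^2}{9q^2\Lambda^2}\ge q^4/\La. \]
Each nonempty intersection is a coset of $G_x\cap G_{x'}$. Suppose $s-1$ has valuation $j\le h$. Then $\mathrm{diag}(1,s)$ fixes at most $2\cdot4^j$ points of $X$: their off-diagonal entries are divisible by $q/2^j$, and determine the diagonal up to two choices. Counting common fixed points of pairs of elements of $G_x$, we get
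\[ \sum_{x'\in X}\#(G_x\cap G_{x'})^2\le\sum_{j\le h}(q/2^j)^2\cdot2\cdot4^j=O(hq^2). \]
By Cauchy--Schwarz again, $\ell_x$ meets $\ell_{x'}$ for at least $q^4/\La$ pairs. For each such pair,
\begin{equation}\label{iso}
\tr(E_xE_{x'})\equiv\tr(E_{\varphi x}E_{\varphi x'})\pmod q .
\end{equation}

By H\"older's inequality, there are at least $q^{10}/\La$ tuples $(x,x_1,\dots,x_4)$ in which $\ell_x$ meets every $\ell_{x_i}$. Apply Lemma~\ref{basis} with $\theta$ a sufficiently large negative power of $\Lambda$. In at least half of these tuples, $|\det(E_{x_1},\dots,E_{x_4})|\ge1/\La$. Fix such $x_1,\dots,x_4$ for which the set $A$ of possible $x$ is large.

Define a linear map $\lambda$ by $\tr(\lambda(Z)E_{x_i})=\tr(ZE_{\varphi x_i})$ for $i=1,\dots,4$. Then $\|\lambda\|\le\La$, and \eqref{iso} gives $\lambda(E_{\varphi x})\approx E_x$ on $A$. Take four points of $A$ with $|\det|\ge1/\La$ and compare determinants. This gives $|\det\lambda|\ge1/\La$, so we may take $\Theta=\lambda^{-1}$.
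\end{proof}

\section{Hecke operators}\label{s:amp}

Call an element of $F$ \emph{tame} if it is a quotient of two integers of $F$ whose real conjugates have size at most $\La$. Call a quaternion or an $F$-linear map tame if its coordinates in a fixed basis are tame. Tameness survives a bounded number of field operations. A nonzero tame $z\in F$ satisfies $|z|^{\pm1}\le\La$. So two tame objects with $Z\approx Z'$ are equal. An element of $P$ has a tame representative exactly when its height is at most $\La$.

Write $\Ad\gamma(Z)=\gamma Z\gamma^{-1}$ and $\ad w(Z)=wZ-Zw$. The next proof uses an amplifier in the manner of Iwaniec and Sarnak \cite{IS}.

\begin{lemma}\label{rational}
Let $A,\varphi$ be as in Lemma~\ref{linear}. There is a primitive $\gamma_0\in\cO$ of height at most $\La$ for which one of the following holds:
\begin{itemize}
\item[(a)] $\gamma_0^{-1}E_{\varphi x}\gamma_0\approx E_x$ for all $x\in A$;
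\item[(b)] $\gamma_0^{-1}E_{\varphi x}\gamma_0\approx1-E_x$ for all $x\in A$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Phi$ be the $X\times X$ matrix with $\Phi(\varphi x,x)=1$ for $x\in A$ and zeros elsewhere. In the Hilbert--Schmidt inner product, $\langle U,\Phi\rangle=-\kappa\#A$ and $\|U\|_{\rm HS}=O(q)$.

Let $\fl$ run over the primes with $L\le\mathrm N\fl\le2L$. There are $\gg L/\log L$ of them. Put
\[ \Phi_1=\sum_\fl T_\fl\Phi T_\fl,\qquad\Phi_2=\sum_\fl T_{\fl^2}\Phi. \]
By \eqref{hecke}, $(\mathrm N\fl+1)U=T_\fl UT_\fl-T_{\fl^2}U$. Therefore
\[ \langle U,\Phi_1-\Phi_2\rangle=-\kappa\#A\sum_\fl(\mathrm N\fl+1). \]
Take $L$ to be a sufficiently large fixed power of $\Lambda$. Then $\#A\ge q^2/L$, and
\begin{equation}\label{lower}
\|\Phi_1\|_{\rm HS}+\|\Phi_2\|_{\rm HS}\ge L^{7/4}q .
\end{equation}

For $\gamma,\gamma'\in P\cap K_\q$ of height at most $16L^4$, put
\[ r(\gamma,\gamma')=\langle\gamma'\Phi\gamma^{-1},\Phi\rangle=\#\{x\in A:\gamma x\in A,\ \varphi(\gamma x)=\gamma'\varphi x\}. \]
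Call the pair \emph{rich} if $r(\gamma,\gamma')\ge q^2/L^{10}$. By \eqref{span}, a rich pair satisfies
\begin{equation}\label{inter}
\Theta\,\Ad\gamma\,\Theta^{-1}\approx\Ad\gamma' .
\end{equation}
By tameness, either member of a rich pair determines the other.

Both $\|\Phi_1\|_{\rm HS}^2$ and $\|\Phi_2\|_{\rm HS}^2$ expand as combinations of the numbers $r(\gamma,\gamma')$, with nonnegative coefficients of total $O(L^6)$. So the pairs that are not rich contribute $O(q^2)$.

In $\|\Phi_2\|_{\rm HS}^2$ we always have $\gamma=1$. The only rich pair is then $(1,1)$, whose coefficient is $O(L^3)$. Hence $\|\Phi_2\|_{\rm HS}^2=O(L^3q^2)$, and \eqref{lower} gives
\[ L^{7/2}q^2\ll\|\Phi_1\|_{\rm HS}^2=\sum_{\fl,\fl'}\langle T_\fl T_{\fl'}\Phi T_\fl T_{\fl'},\Phi\rangle . \]
By \eqref{hecke}, the coefficient of $r(\gamma,\gamma')$ in this sum is $O(1)$ if neither element lies in $S$, and is $O(L^3)$ in any case. Only $O(1)$ rich pairs involve $S$. So $\gg L^{7/2}$ elements $\gamma$ of height at most $4L^2$ belong to rich pairs.

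These elements are represented by points of $\cO$ of length $O(L^{1/2})$. Of these points, $O(L^3)$ have trace zero, and $O(L^2)$ lie in any one subfield of $D$. So there are rich pairs $(\gamma_1,\gamma_1')$ and $(\gamma_2,\gamma_2')$ such that $\gamma_1,\gamma_2$ have nonzero traces and do not commute in $D$.

Let $D^0$ be the Lie algebra of quaternions of trace zero. If $\gamma=s+v$ with $s\in F$ and $v\in D^0$, then
\[ \Ad\gamma-\Ad\gamma^{-1}=\ad w,\qquad w=2sv/\nrd\gamma. \]
Define $w_i$ and $w_i'$ in this way from $\gamma_i$ and $\gamma_i'$. Put $w_3=[w_1,w_2]$ and $w_3'=[w_1',w_2']$. Then $w_1,w_2,w_3$ is a tame basis of $D^0$, and \eqref{inter} gives
\[ \Theta\,\ad w_i\,\Theta^{-1}\approx\ad w_i',\qquad i=1,2,3. \]
Thus the linear map $\iota\colon w_i\mapsto w_i'$ is nonzero, and $\iota[w_i,w_j]\approx[\iota w_i,\iota w_j]$. By tameness these are equalities. Since $D^0$ is simple, $\iota$ is an automorphism, so $\iota=\Ad\gamma_0$ for some $\gamma_0\in D^\times$. This $\gamma_0$ solves the linear system $\gamma_0w_i=w_i'\gamma_0$, so by Cramer's rule it has height at most $\La$.

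Now $\Theta'=\Ad\gamma_0^{-1}\circ\Theta$ satisfies $[\Theta',\ad w]\approx0$ for $w$ in a fixed basis of $\mathfrak{sl}_2(\Q_2)$. The exact solutions of this fixed linear system are the maps $Z\mapsto\alpha Z+\beta\tr Z$. So $\Theta'$ is $\approx$ one of them, and
\[ \gamma_0^{-1}E_{\varphi x}\gamma_0\approx\alpha E_x+\beta\qquad(x\in A). \]
Traces and determinants give $\alpha+2\beta\approx1$ and $\beta(1-\beta)\approx0$. If $\beta\approx0$ we have (a), and if $\beta\approx1$ we have (b).
\end{proof}

\section{The Bellaterra automaton}\label{s: bellaterra}\label{s:bell}

In case (a) the lines resemble a family through one point, and their union is too big. In case (b) they crowd into a plane, and we construct short walks instead.

\begin{lemma}\label{casea}
Case \textup{(a)} of Lemma~\ref{rational} cannot occur.
\end{lemma}
\begin{proof}
Let $x\in A$ and $g\in\ell_x\cap G^+$. Lift $g$ to $\GL_2(\Z_2)$ and put $z=\gamma_0^{-1}g$. Then $zE_x\approx E_xz$, so
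\[ z\approx z_1E_x+z_2(1-E_x)\quad\text{with}\quad|z_i|^{\pm1}\le\La. \]
As $g$ runs over $\ell_x\cap G^+$, the ratio $z_1/z_2$ is multiplied by all the units $\equiv1\pmod8$. So at least $q/16$ of these $g$ satisfy $|z_1/z_2-1|\ge1/8$. For such $g$,
\[ 2z-\tr z\approx(z_1-z_2)(2E_x-1),\qquad(z_1-z_2)^2\approx(\tr z)^2-4\det z. \]
Hence $g$ determines $2E_x-1$ up to sign and up to $\approx$. This leaves at most $\La$ choices for $x$. So the lines $\ell_x$ cover at least $q^3/\La$ points of $G^+$, contrary to Lemma~\ref{hole}(i).
\end{proof}

\begin{lemma}\label{count}
Let $\tau,\nu\in\cO_F$, where $\tau\approx0$ and both real conjugates of $\nu$ are $O(\Lambda q)$. Let $E$ be a $\GL_2(\Z_2)$-conjugate of $E_0$. Then at most $q^{2/3}\La$ elements $\vartheta\in\cO$ have trace $\tau$, reduced norm $\nu$, and $\tr(\vartheta E)\approx0$.
\end{lemma}
\begin{proof}
The lattice $\cO\cap D^0$ has rank $6$ over $\Z$. Its elements in $\Z_2(2E-1)+q\cO_\q$ form a sublattice of index at most $q^2$. By Minkowski's theorem, this sublattice contains some $v\ne0$ of length $O(q^{1/3})$. The number $\tr(v\vartheta)\in\cO_F$ is $\approx0$, and its real conjugates have size at most $q^{5/6}\La$. So it takes at most $q^{5/3-1}\La$ values.

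Fix one value. This fixes the component of $\vartheta$ in the field $F(v)$. Then $\xi=v\vartheta-\vartheta v\in\cO$ determines $\vartheta$, anticommutes with $v$, and has a fixed reduced norm. If that norm is zero, there is at most one solution. Otherwise fix one solution $\xi_0$. Each $\xi\xi_0$ is an integer of $F(v)$ with fixed relative norm, so (D) leaves $q^{o(1)}$ choices.
\end{proof}

The next proof follows Linnik \cite{Lin} in using Siegel's bound to supply many quaternions of given trace and norm.

\begin{lemma}\label{caseb}
Case \textup{(b)} of Lemma~\ref{rational} cannot occur.
\end{lemma}
\begin{proof}
\emph{A cover of $B_n$.} Let $j$ and $j'$ be the valuations of $\nrd\gamma_0$ at $\q$ and at $\p$. Both are $O(\delta n)$. For $x\in A$, put $\omega_x=g_x^{-1}\bar\gamma_0g_{\varphi x}$, where the bar is quaternion conjugation. By (b), $\omega_xE_0\approx(1-E_0)\omega_x$. So $\omega_x$ is primitive, its determinant has valuation $j$, and its diagonal entries are $\approx0$.

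Matrices with these three properties form at most $\La$ cosets $\omega J$. Indeed, the antidiagonal entries can be normalized to $1$ and $2^j$, and a coset is determined by a representative modulo $2^jq$. The properties are also preserved under left multiplication by $J$. After passing to a large subset of $A$, we may assume that all $\omega_x$ lie in one coset $\omega_\q J$.

Define $\omega\in\hat P$ to be $\omega_\q$ at $\q$, $1$ at $\p$, and $\bar\gamma_0$ at the other primes. Regard $g_x$ as an element of $\hat P$ supported at $\q$. In $B_n$ we have
\[ [g_{\varphi x}]=[\bar\gamma_0g_{\varphi x}]=[g_x\,\omega\,(\bar\gamma_0)_\p]. \]
So a walk of length $j'$ joins $[g_x\omega]$ to $S\varphi x$.

Put $\cU=\cU_0\cap\omega\cU_0\omega^{-1}$. Its index in $\cU_0$ is the number of cosets in $\cU_0\omega\cU_0/\cU_0$, which is at most $\La$. Thus $Y(\cU)$ has at most $q^2\La$ vertices and at most $\La$ components. Both $[g]\mapsto[g]$ and $[g]\mapsto[g\omega]$ are graph maps $Y(\cU)\to B_n$. Some component $Y'$ contains at least $q^2/\La$ of the vertices $[g_x]$ with $x\in A$.

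\emph{A torus.} Multiply $\nrd\gamma_0$ by an even power of a totally positive generator of $\p$, and by the square of a unit. This gives a totally positive $\nu$ with both conjugates of order $\Lambda q$. Its valuation $k$ at $\p$ satisfies
\[ k\equiv j'\pmod2,\qquad k\le n+O(\delta n). \]

Put $w^0=\omega_\q\,\mathrm{diag}(1,\nu/\det\omega_\q)\in\omega_\q J$. There are $\gg\Lambda$ integers $\tau\in\cO_F$ with $\tau\equiv\tr w^0\pmod{\q^h}$ and $\tau^2\le\nu$ at both real places. All of them satisfy $\tau\approx0$. We choose one for which the totally imaginary field $F'=F(\sqrt{\tau^2-4\nu})$ ramifies at a finite prime not dividing $2\nrd\gamma_0$.

This choice is possible. If $F'$ has no such ramification, then $\tau^2+es^2=4\nu$ for some $s\in\cO_F$ and some totally positive squarefree divisor $e$ of $2\nrd\gamma_0$. There are $q^{o(1)}$ such $e$ up to squares of units, and by (D) each accounts for $q^{o(1)}$ values of $\tau$.

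We now choose $w_\fl\in\cO_\fl$ of trace $\tau$ and determinant $\nu$ at every prime.
\begin{itemize}
\item At $\q$, one antidiagonal entry of $w^0$ is a unit. So right multiplication by a unipotent element of $J$ changes the trace to $\tau$. This gives $w_\q\in\omega_\q J$.
\item At $\p$, take the matrix $\left(\begin{smallmatrix}\tau&-1\\ \nu&0\end{smallmatrix}\right)$.
\item At any other $\fl$, write $\bar\gamma_0=k_1\,\mathrm{diag}(1,\pi^i)\,k_2$ with $k_1,k_2\in\cO_\fl^\times$ and $\pi$ a uniformizer. Take $w_\fl=k_1\left(\begin{smallmatrix}\tau&-1\\ \nu&0\end{smallmatrix}\right)k_1^{-1}$, which lies in $\bar\gamma_0\cO_\fl^\times$.
\end{itemize}
Since $D$ is split at all finite primes, $F'$ embeds in $D$. Let $\vartheta\in F'$ have trace $\tau$ and norm $\nu$. It is conjugate to $w_\fl$ at each prime, and by a unit at almost every prime. So $g_0^{-1}\vartheta g_0=w$ for some $g_0\in\hat P$.

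For $\alpha\in\hat F'^\times$ and $g=\alpha g_0$, we have in $B_n$
\[ [g]=[\vartheta g]=[gw]=[g\omega w_\p]. \]
Hence a walk of length $k$ joins $[g]$ to $[g\omega]$. Call these vertices $[\alpha g_0]$ of $Y(\cU)$ \emph{toric}.

\emph{Counting toric vertices.} Let $\cT$ be the quotient of $\hat F'^\times$ by $F'^\times\hat F^\times$ and by the elements $\alpha$ with $g_0^{-1}\alpha g_0\in\cU$. Then $\alpha\mapsto[\alpha g_0]$ is a map $\cT\to Y(\cU)$.

Intersect $F'$ with the $g_0$-conjugate of the Eichler order of $\cU_0$. The result is $B=\cO_F+\q^h\vartheta$, because $w_\fl$ is nonscalar modulo $\fl$ for $\fl\ne\q$, and $w_\q$ has a unit off the diagonal. The discriminant of $B$ has norm $q^2\,\mathrm N(4\nu-\tau^2)\ge q^4$. Since $\cT$ surjects onto $\Pic B$, estimate (S) gives $\#\cT\ge q^{2-o(1)}$.

The norm homomorphism $\cT\to C(\cU)$ is onto. Otherwise a nontrivial character of $C(\cU)$ would be trivial on norms from $F'$. By class field theory it would be the quadratic character of $F'/F$. But characters of $C(\cU)$ are unramified outside $2\nrd\gamma_0$, contrary to the choice of $\tau$. So by Theorem~\ref{ram}, at least $q^2/\La$ elements of $\cT$ map into $Y'$.

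Next we bound the fibers. Fix a vertex $[g]$, with $g\in K$. Suppose $\alpha g_0=\beta gu$ with $\beta\in P$ and $u\in\cU$, and put
\[ \vartheta'=\beta^{-1}\vartheta\beta=guwu^{-1}g^{-1}. \]
This element lies in $\cO$, and has trace $\tau$ and norm $\nu$. Since $u_\q$ is diagonal modulo $q$, we have $\tr(\vartheta'g_\q E_0g_\q^{-1})\approx0$. Moreover, $\vartheta'$ determines $\beta$ up to $F'^\times$, and so determines $\alpha\in\cT$. By Lemma~\ref{count}, each fiber has at most $q^{2/3}\La$ elements. Thus $Y'$ has at least $q^{4/3}/\La$ toric vertices.

\emph{A short walk.} By Theorem~\ref{ram} and Lemma~\ref{dist}, some $[g_x]\in Y'$ with $x\in A$ is joined to a toric vertex $[g]$ by a path of length
\[ s\le\tfrac23\log_2q+O(\delta n)=n/3+O(\delta n). \]
Project this path to $B_n$ by both maps. We obtain a walk
\[ Sx=[g_x]\leadsto[g]\leadsto[g\omega]\leadsto[g_x\omega]\leadsto S\varphi x \]
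of length $s+k+s+j'$. This length is even, and is at most $5n/3+O(\delta n)<t$. So $(x,\varphi x)$ is not far, a contradiction.
\end{proof}

\begin{thm}\label{even}
There is $\delta>0$ such that for all large $n$, all but at most $2^{(1-\delta)n}$ vertices of $B_n$ are joined to every vertex by a walk of even length at most $(2-\delta)n$.
\end{thm}
\begin{proof}
Let $n$ be even. If the statement fails, the points of $X$ that belong to a far pair form a large set. Lemmas \ref{linear} and \ref{rational} then put us in case (a) or (b), contrary to Lemmas \ref{casea} and \ref{caseb}. For odd $n$, project walks from $B_{n+1}$ to $B_n$ and replace $\delta$ by $\delta/2$.
\end{proof}

\section{The Aleshin automaton}

\begin{proof}[Proof of Theorem~\ref{main}]
For states $s,s'$ we have $(\sd s)^{-1}(\sd s')=ss'$. So, as observed in \cite{MP}, a walk of even length in $B_n$ gives a walk in $A_n$ with the same ends and the same length. Theorem~\ref{even} therefore covers both families.
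\end{proof}

For directed paths we need Kahale's bound on vertex expansion \cite{Kah}. Since $B_n$ has loops, we include a proof, along the lines of \cite{HMMP}. Write $\partial Z=aZ\cup bZ\cup cZ$.

\begin{lemma}\label{kahale}
For every $\varepsilon>0$ there is $\eta>0$ such that each $Z\subset\{0,1\}^n$ with $\#Z\le\eta2^n$ satisfies $\#\partial Z\ge(3/2-\varepsilon)\#Z$.
\end{lemma}
\begin{proof}
Form the bipartite multigraph on disjoint copies of $Z$ and $\partial Z$, with an edge from $v$ to $s(v)$ for each $v\in Z$ and each state $s$. Let $W$ be its nonbacktracking matrix.

Nonbacktracking paths spell reduced words. So the $(e,f)$ entry of $W^{k+1}$ is at most the entry of $Q_k(M)$ indexed by the head of $e$ and the tail of $f$. Each vertex of $B_n$ is the head of at most six directed edges, and the tail of at most six. Hence the operator norm of $W^{k+1}$ is at most six times that of $Q_k(M)$ restricted to $Z\cup\partial Z$. By Theorem~\ref{KV}(ii), it is $O(\eta2^k+k2^{k/2})$.

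Fix $0<y<1/\sqrt2$. Taking $k$ large and then $\eta$ small, we make the spectral radius of $W$ less than $1/y$. Let $\mathsf A$ and $\mathsf D$ be the adjacency and degree matrices of the bipartite graph. By the Ihara--Bass formula \cite{Bas}, $1-y'\mathsf A+y'^2(\mathsf D-1)$ is nonsingular for $0\le y'\le y$. It is therefore positive definite at $y'=y$. Testing on functions that are constant on each side gives
\[ (1+2y^2)\big((1-y^2)\,\#\partial Z+3y^2\,\#Z\big)\ge9y^2\,\#Z. \]
As $y^2\to1/2$, this tends to the inequality $\#\partial Z\ge\frac32\#Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{directed}]
In $A_n$, the out-neighbors of $Z$ form the set $\sd(\partial Z)$, and the in-neighbors form the set $\partial(\sd Z)$. Neither is smaller than $Z$. Start forward from $v$ and backward from $w$. By Lemma~\ref{kahale}, after $n/\log_2(3/2-\varepsilon)+1$ steps each, both sets have at least $\eta2^n$ elements. The directed walk operator $\sd M/3$ has norm at most $2\sqrt2/3$ on functions of mean zero. So a directed path of length $O_\eta(1)$ leads from the first set to the second. Now let $\varepsilon\to0$.
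\end{proof}

\section{Generalizations}

Other base graphs need not be arithmetic. We treat them by the multiplicity method of Sarnak and Xue \cite{SX}, see also \cite{Gam}.

\begin{lemma}\label{SX}
Let $a,b,c$ act by involutions on a finite set $\cX'$, and diagonally on $\{0,1\}^n\times\cX'$. There is $m$, independent of $n$, with the following property. Every eigenfunction of $a+b+c$ with eigenvalue above $2.95$ depends only on the first $m$ letters and on the point of $\cX'$.
\end{lemma}
\begin{proof}
By Theorem~\ref{KV}(iii), it suffices to work on $\PGL_2(\Z/2^{n+1})\times\cX'$ and to show that such eigenfunctions come from a bounded level. Each eigenspace is a representation under right multiplication. Consider an irreducible constituent whose exact level is $q$, with eigenvalue $\lambda=\xi+2/\xi$ and $\xi\ge\sqrt2$.

This constituent has dimension $\gg q$. Indeed, the normal closure of $\left(\begin{smallmatrix}1&2^i\\0&1\end{smallmatrix}\right)$ contains $K(2^{i+O(1)})$. So the constituent contains a character of the upper unipotent group of order $\gg q$, and this character has $\gg q$ conjugates under diagonal matrices. Hence $\lambda$ has multiplicity $\gg q$ on $G\times\cX'$, where $G=\PGL_2(\Z/q)$.

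The Schreier graph on $G$ consists of six copies of $Y(\cU)$ with $\cU_\q=K(q)$. By Theorem~\ref{ram}, each column of $Q_k(a+b+c)$ on $G$ has squared length $O(4^k/q^3+k^22^k)$. The same bound holds on $G\times\cX'$, because the entries are nonnegative. Take $2^k=q^3$ and sum over the columns. This gives $q\,\xi^{2k}\ll k^2q^6$, so $\xi\le2^{5/6}+o(1)$ as $q\to\infty$. Since $2^{5/6}+2^{1/6}<2.91$, the level $q$ is bounded whenever $\lambda>2.95$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base}]
Let $\cX$ be the vertex set of $G_0$. Read the lifting rule as an automaton whose state is the label of an edge. After exchanging the names $a$ and $c$, it is the Bellaterra or the Aleshin automaton. So, up to labels, $G_n$ has vertex set $\{0,1\}^n\times\cX$ and edges
\[ (u,v)\to(\sd^\epsilon s(u),s(v)), \]
where $\epsilon=0$ for Bellaterra lifts and $\epsilon=1$ for Aleshin lifts.

On $\cX'=\cX\times\{+,-\}$, let $s$ be the involution exchanging $(v,+)$ with $(s(v),-)$. Map $\{0,1\}^n\times\cX'$ two-to-one onto $G_n$ by $(u,v,+)\mapsto(u,v)$ and $(u,v,-)\mapsto(\sd^\epsilon u,v)$. This map is a bijection on edges.

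Take $m$ from Lemma~\ref{SX}. The Laplacian of $G_n$ preserves the functions pulled back from $G_m$, and acts on them as the Laplacian of that fixed graph. A function orthogonal to these pulls back to a function on $\{0,1\}^n\times\cX'$ that is orthogonal to level $m$ and has the same Dirichlet energy. Lemma~\ref{SX} bounds this energy below by a constant times the squared norm. So the components of $G_n$ have a uniform spectral gap.

By Lemma~\ref{dist}, balls of radius $n+O(1)$ in $B_n$ have at least $2^{n-1}$ vertices. The same then holds in the cover $\{0,1\}^n\times\cX'$. So balls of this radius in $G_n$ have at least $2^{n-2}$ vertices, a fixed proportion of the total. By the spectral gap, $O(1)$ further steps cover more than half of the component. Any two such balls in one component meet.
\end{proof}

\section{Remarks and further work}

\subsection{} We have not computed $\delta$. The value of $n$ from which Theorem~\ref{main} holds is ineffective, because of estimate (S).

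\subsection{} The proof of Theorem~\ref{main} needs many far pairs. One far pair gives a single line, while Lemma~\ref{hole}(i) leaves room for at least $q$ disjoint lines. This is why the argument does not reach the diameter. Even the bound $\diam(B_n)\le(2-\delta)n$, which is much weaker than Conjecture~\ref{conj}, remains open.

\subsection{} For the Aleshin graphs, a local estimate would suffice. Suppose that for some $\varepsilon,\eta>0$, every ball of radius $\varepsilon n$ in $A_n$ has at least $2^{(1+\eta)\varepsilon n}$ vertices. Then the proof of Lemma~\ref{dist}, with $C_k$ of even degree, gives $\diam(A_n)\le(2-2\eta\varepsilon)n+O(1)$. We do not know such a growth bound.

\end{document}
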